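\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\al}{{\alpha}}
\newcommand{\p}{{\partial}}
\newcommand{\s}{{\sigma}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IC}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal Denjoy-Carleman class for blowing down]{The optimal Denjoy-Carleman class\\ for blowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest Denjoy-Carleman class containing every $C^\infty$ function whose composite with a blowing-up lies in a given non-analytic class $C_M$ closed under differentiation. It is always larger than $C_M$. It equals the shifted class $C_{M^{(2)}}$ if and only if $M$ is strongly non-quasianalytic; this corrects a theorem of Belotto da Silva, Bierstone and Kiro. For the standard quasianalytic classes, we also find the optimal exponent for any finite sequence of blowings-up of points.
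\end{abstract}

\maketitle

\section{Introduction}
A Denjoy-Carleman class $C_M$ consists of the $C^\infty$ functions whose derivatives of order $k$ are locally bounded by $AB^kk!M_k$, where $M=(M_k)$ is a log convex sequence. Resolution of singularities is available in the quasianalytic classes \cite{BM}. It solves a problem after blowing up, and one then has to ask how much regularity survives blowing down. Throughout the paper, $C_M$ is closed under differentiation and is not the analytic class (for which nothing is lost); see Section \ref{sec:prelim} for our conventions.

Write $M^{(p)}=(M_{pk})$ and $M^p=(M_k^p)$. In polar coordinates, a blowing-up with centre of codimension $d\geq2$ is the mapping
\[
\s:\IR\times S^{d-1}\times\IR^{d'}\to\IR^{d+d'},\qquad \s(r,\omega,y)=(r\omega,y).
\]
If $F$ is $C^\infty$ and $F\circ\s\in C_M$, then $F\in C_{M^{(2)}}$, by Belotto da Silva, Biborski and Bierstone \cite[Lemma 3.4]{BBB}. The analogous estimate for the substitution $x=t^2$ is optimal \cite{Nowak}; see also \cite{BKS}. The main theorem of Belotto da Silva, Bierstone and Kiro \cite[Thm.\,1.1]{BBK} states that $C_{M^{(2)}}$ is also optimal for blowing up the origin of $\IR^2$, provided that $C_{M^2}=C_{M^{(2)}}$.

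We find the optimal class with no such hypothesis, and the answer is in general different. Put $m_k=M_{k+1}/M_k$ and $m(t)=m_{\lfloor t\rfloor}$. Set $M^\s_0=1$ and, for $k\geq1$,
\begin{equation}\label{eq:def}
\rho_k:=\frac1{m_{2k}}+\int_{2k}^{2km_{2k}}\frac{dt}{t\,m(t)},\qquad
M^\s_k:=M_k\prod_{j=k}^{2k-1}\min\Big\{m_j,\frac1{\rho_k}\Big\}.
\end{equation}

\begin{theorem}[Optimal class for blowing down]\label{thm:main}
$C_{M^\s}$ is a Denjoy-Carleman class closed under differentiation. For all $d\geq2$ and $d'\geq0$:
\begin{enumerate}
\item If $F$ is $C^\infty$ on an open subset of $\IR^{d+d'}$ and $F\circ\s\in C_M$, then $F\in C_{M^\s}$.
\item There exist a real-valued $F\in C^\infty(\IR^{d+d'})$ with $F\circ\s\in C_M$, points $x_k\to0$ and $c>0$, such that
\[
\max_{|\al|=k}|\p^\al F(x_k)|\geq c^kk!\,M^\s_k,\quad\text{for all }k\geq3.
\]
\end{enumerate}
Thus $C_{M^\s}$ is the smallest Denjoy-Carleman class containing every $C^\infty$ function $F$ such that $F\circ\s\in C_M$.
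\end{theorem}

Both classes are invariant under coordinate changes of class $C_M$. The theorem therefore applies locally to a blowing-up with any $C_M$-submanifold of codimension at least two as centre.

\begin{corollary}[Comparison with the shifted class]\label{cor:main}\leavevmode
\begin{enumerate}
\item $(1+\log m_{2k})^{-k}M_{2k}\leq M^\s_k\leq M_{2k}$, and $C_M\subsetneq C_{M^\s}$.
\item $C_{M^\s}=C_{M^{(2)}}$ if and only if $M$ is strongly non-quasianalytic; i.e.,
\begin{equation}\label{eq:snq}
\sup_{k\geq1}\ m_k\sum_{j\geq k}\frac1{jm_j}<\infty.
\end{equation}
In particular, $C_{M^\s}\subsetneq C_{M^{(2)}}$ whenever $C_M$ is quasianalytic.
\item If $m(km_k)=O(m_k)$, then $(M_k^\s)^{1/k}\asymp m_k^2/\log m_k$ as $k\to\infty$.
\end{enumerate}
\end{corollary}

Condition \eqref{eq:snq} is familiar from Petzsche's work on the Borel mapping \cite{Pet}. It holds for the Gevrey classes, and for classes such as $M_k=2^{k^2}$, where $C_{M^2}\neq C_{M^{(2)}}$. On the other hand, for $m_k=\log(k+e)$ we get
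\[
(M^\s_k)^{1/k}\asymp\frac{(\log k)^2}{\log\log k},\qquad\text{whereas}\qquad M_{2k}^{1/k}\asymp M_k^{2/k}\asymp(\log k)^2 .
\]
The gain can decide quasianalyticity: if $m_k\asymp(\log k)^{1/2}\log\log k$, then $C_{M^\s}$ is quasianalytic and $C_{M^{(2)}}$ is not.

\begin{remark}[Relation to \cite{BBK}]
The example $m_k=\log(k+e)$, with $C_N=C_{M^\s}$, shows that \cite[Thm.\,1.1]{BBK} and the first assertion of \cite[Thm.\,1.2]{BBK} are false as stated. (We refer to the arXiv version.) Their proofs rely on \cite[Lemma 3.5]{BBK}, which bounds the derivatives of
\[
v(r,\theta)=\frac{\rho^2}{\rho^2+(r\cos\theta-q\rho)^2+(mr\sin\theta)^2}
\]
uniformly as $\rho\to0$, for fixed $q$ and $m$. But $\p_r^2v(q\rho,0)=-2/\rho^2$. The qualitative conclusion of \cite{BBK}, that blowing down always entails a loss of regularity, is correct, by Corollary \ref{cor:main}(1). Our proofs use no results of \cite{BBK}.
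\end{remark}

The gain has a simple source. The $n$th angular Fourier coefficient of $F\circ\s$ vanishes to order $|n|$ at $r=0$. By a lemma of Bang \cite{Bang}, it is then very small on an interval of definite length. Angular frequencies high enough to cause the full loss in the derivatives of order $k$ are negligible unless $r$ is at least of order $\rho_k$.

\subsection{Sequences of blowings-up}
Let $\pi:X\to\IR^d$, $d\geq2$, be a composite of $q\geq1$ blowings-up of points lying over the origin. Define a {\L}ojasiewicz exponent $\ell$ by
\begin{equation}\label{eq:ell}
\max_{|x|=r}\|d(\pi^{-1})(x)\|\asymp r^{-\ell}\quad(r\to0),\qquad\text{and put}\quad p:=\ell+1 .
\end{equation}
Then $p$ is rational and $2\leq p\leq q+1$ (see \S\ref{ssec:geom}). Iterating \cite[Lemma 3.4]{BBB} gives the class $C_{M^{(2^q)}}$. The estimate of \cite[Thm.\,1.4]{BBC} gives $C_{M^{(|\gamma|+1)}}$, where $|\gamma|$ is the largest order of vanishing of the Jacobian determinant.

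\begin{theorem}[Optimal exponent for a sequence of blowings-up]\label{thm:tower}\leavevmode
\begin{enumerate}
\item There exist a $C^\infty$ function $F$ near $0$ with $F\circ\pi\in C_M$, points $x_k\to0$ and $c>0$, such that, for all large $k$,
\[
\max_{|\al|=k}|\p^\al F(x_k)|\geq c^kk!\,M_k\Big(\frac{m_k}{\log m_k}\Big)^{\ell k}.
\]
In particular, $F\notin C_{M^{p'}}$ for every real $p'\in[1,p)$.
\item Suppose that
\begin{equation}\label{eq:slow}
m\big(k\exp(m_k^\kappa)\big)=O(m_k),\quad\text{for every }\kappa\in(0,1).
\end{equation}
If $F$ is $C^\infty$ near $0$ and $F\circ\pi\in C_M$, then $F\in C_{M^p}$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:slow} holds for $m_k\asymp(\log k)^a$, $0<a\leq1$, and for Denjoy's classes $m_k\asymp\log k\,\log\log k$, etc. It cannot be omitted (Remark \ref{rem:gevrey}). It is of the same type as the scale-growth conditions in the recent work of Belotto da Silva and Kiro on division and Noetherianity \cite{BK}. They too combine Taylor truncation at the origin with propagation of smallness. {\L}ojasiewicz exponents measure the loss of regularity also in Thilliez's division theorem \cite{Th}. For $q\geq2$ we determine the exponent but not the exact class: the two bounds in Theorem \ref{thm:tower} differ by $(\log m_k)^{\ell k}$.

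Section \ref{sec:prelim} collects the properties of $M^\s$, including Corollary \ref{cor:main}. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:construction}, and Theorem \ref{thm:tower} in Section \ref{sec:tower}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Denjoy-Carleman classes}
For a positive sequence $N$, we write $f\in C_N$ if, on each compact set, $|\p^\al f|\leq AB^{|\al|}|\al|!\,N_{|\al|}$ for all $\al$, with suitable $A,B$. We call $C_N$ a \emph{Denjoy-Carleman class} if it can be defined by a log convex sequence. Such classes are closed under composition. For log convex $N,N'$, we have $C_N\subseteq C_{N'}$ if and only if $\sup(N_k/N'_k)^{1/k}<\infty$. The class $C_M$ is quasianalytic if and only if $\sum1/(km_k)=\infty$, or equivalently $\sum1/(kM_k^{1/k})=\infty$. See \cite{BM,Th2} for these facts.

After a normalization, our standing assumptions read
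\begin{equation}\label{eq:standing}
M_0=1,\qquad 1\leq m_0\leq m_1\leq\cdots\to\infty,\qquad\sup_{k\geq1}m_k^{1/k}<\infty .
\end{equation}
The last of these is closure under differentiation. The \emph{Ostrowski function} $\varphi(t):=\sup_jt^j/M_j$ equals $t^j/M_j$ when $m_{j-1}\leq t\leq m_j$.

The letters $c,C$ denote positive constants, independent of $k$, which may change from line to line. A function \emph{vanishes to order $n$} at a point if its derivatives of order less than $n$ vanish there. We will use two standard facts.

\begin{remark}\label{rem:standard}
(i) A polynomial of degree $k$ which is bounded by $1$ on a real ball of fixed radius is bounded by $C^k$ on the concentric complex ball of any other fixed radius (Chebyshev's inequality, applied in each variable).

(ii) If $m_{2k}=O(m_k)$, then $m_j\geq c(j/k)^Cm_k$ for $1\leq j\leq k$, so that $M_k^{1/k}\asymp m_k$.
\end{remark}

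\subsection{The sequence $M^\s$}
By \eqref{eq:def},
\begin{equation}\label{eq:rho}
\frac1{m_{2k}}\leq\rho_k\leq\frac{1+\log m_{2k}}{m_{2k}}\leq1,\qquad M^\s_k\leq M_{2k}\leq(m_{2k}\rho_k)^kM^\s_k .
\end{equation}
In particular, $\rho_k\to0$. For $s>0$, put $\Phi_k(s):=M_k\prod_{j=k}^{2k-1}\min\{m_j,1/s\}$, so that $M^\s_k=\Phi_k(\rho_k)$.

\begin{lemma}[Two formulas for $\Phi_k$]\label{lem:Phi}
\[
\Phi_k(s)=\min_{0\leq b\leq k}M_{k+b}\,s^{b-k}=\max_{t>0}\frac{(t\min\{t,1/s\})^k}{\varphi(t)} .
\]
If $1/s\leq m_{2k}$, then the maximum is attained at $t=\max\{m_k,1/s\}$.
\end{lemma}
\begin{proof}
The first equality holds because $(m_j)$ is nondecreasing. Since $1/\varphi(t)\leq M_{k+b}t^{-k-b}$ and $\min\{t,1/s\}^k\leq t^bs^{b-k}$, the maximum does not exceed the minimum. There is equality for $t=m_k$, $b=0$, if $1/s\leq m_k$; for $t=1/s$, if $m_{k+b-1}\leq1/s\leq m_{k+b}$; and for $t=m_{2k}$, $b=k$, if $1/s\geq m_{2k}$.
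\end{proof}

\begin{lemma}[Log convexity]\label{lem:convex}
There is a log convex sequence $L$ with $e^{-k}M^\s_k\leq L_k\leq M^\s_k$ for $k\geq1$. The class $C_{M^\s}=C_L$ is closed under differentiation.
\end{lemma}
\begin{proof}
Let $L_k:=\sup_{l\geq1}e^{-l}\Phi_k(\rho_l)$. By Lemma \ref{lem:Phi}, $L$ is a supremum of geometric sequences, so it is log convex. The choice $l=k$ gives the lower bound. If $l\leq k$, then
\[
\rho_k=\frac1{m_{2k}}+\int_1^{m_{2k}}\frac{du}{u\,m(2ku)}\leq\frac{1+\log(m_{2k}/m_{2l})}{m_{2k}}+\int_1^{m_{2l}}\frac{du}{u\,m(2lu)}\leq\rho_l,
\]
so $\Phi_k(\rho_l)\leq M^\s_k$. If $l>k$, then $\rho_k\leq\rho_l+(1+\log(l/k))/m_{2k}$. Hence $\max\{1/m_j,\rho_k\}\leq(1+l/k)\max\{1/m_j,\rho_l\}$ for $j<2k$, and $\Phi_k(\rho_l)\leq(1+l/k)^kM^\s_k\leq e^lM^\s_k$. This proves the upper bound. Finally, $L_{k+1}/L_k\leq(L_{2k}/L_k)^{1/k}\leq eM_{4k}^{1/k}\leq C^k$.
\end{proof}

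\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) follows from \eqref{eq:rho} and from $(M^\s_k/M_k)^{1/k}\geq\min\{m_k,1/\rho_k\}\to\infty$.

(2) If \eqref{eq:snq} holds, then $m_{2k}\rho_k$ is bounded, and \eqref{eq:rho} gives equality of the classes. Conversely, suppose that $M_{2k}\leq K^kM^\s_k$. Since $M_km_k^k\leq M_{2k}$ and $M^\s_k\leq M_k\rho_k^{-k}$, we get $m_k\rho_k\leq K$. Fix an integer $Q\geq e^{2K}$. For large $k$ we have $m_{2k}\geq Q$, so $\rho_k\geq(\log Q)/m_{2Qk}$, and therefore $m_{2Qk}\geq2m_k$. Summing over the blocks $(2Q)^ik\leq j<(2Q)^{i+1}k$ gives \eqref{eq:snq}.

(3) The hypothesis gives $m_{2k}=O(m_k)$ and $\rho_k\asymp(\log m_k)/m_k$. So $M^\s_k=M_k\rho_k^{-k}$ for large $k$, and Remark \ref{rem:standard}(ii) applies.
\end{proof}

\subsection{Bang's lemma}
The following is a version of a lemma of Bang \cite{Bang}; see also \cite{NSV}. We include the proof.

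\begin{lemma}[Depth of a zero]\label{lem:bang}
Let $0<\mu_1\leq\cdots\leq\mu_N$ and $A_j=A_0\mu_1\cdots\mu_j$. Suppose that $h\in C^N([0,R])$ vanishes to order $N$ at $0$, and that $|h^{(j)}|\leq A_j$ for $j\leq N$. If $0\leq P\leq N$ and $R\leq\frac14\sum_{j=P+1}^N1/\mu_j$, then $|h|\leq2^{-P}A_0$ on $[0,R]$.
\end{lemma}
\begin{proof}
Let $r_i=\frac14\sum_{j=i+1}^N1/\mu_j$. Let $S_i$ be the maximum of $|h^{(j)}(r)|/(2^jA_j)$ over $j\leq N$ and $0\leq r\leq\min\{r_i,R\}$. Then $S_N\leq2^{-N}$. Suppose that $S_i\leq2^{-i}$, where $i\geq1$. In $S_{i-1}$, the terms with $j\geq i$ are at most $2^{-i}$. Those with $j<i$ are at most $S_i+2\mu_i(r_{i-1}-r_i)S_{i-1}$, by the mean value inequality. So $S_{i-1}\leq2^{-i}+S_{i-1}/2$. By descending induction, $S_P\leq2^{-P}$.
\end{proof}

\section{The upper estimate}\label{sec:upper}
\subsection{Estimate in the plane}
\begin{proposition}\label{prop:plane}
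Let $f$ be $C^\infty$ near the closed disc of radius $R$ about $0\in\IR^2$. Suppose that $G(r,\theta)=f(r\cos\theta,r\sin\theta)$ satisfies
\[
|\p_r^a\p_\theta^bG|\leq AB^{a+b}(a+b)!\,M_{a+b},\quad\text{for all }a,b\in\IN,\ 0\leq r\leq R.
\]
Then $|\p^\al f|\leq AC^kk!\,M^\s_k$ on the disc, for $|\al|=k\geq1$, where $C$ depends only on $B$ and $M$.
\end{proposition}
\begin{proof}
Write $G=\sum_{n\in\mathbb Z}g_n(r)e^{in\theta}$. Integrating by parts $b$ or $b+2$ times and using \eqref{eq:standing}, we find $B_1\geq1$ such that
\begin{equation}\label{eq:gn}
|n|^b|g_n^{(a)}|\leq\delta_nB_1^{a+b}(a+b)!\,M_{a+b},\quad\text{where }\ \delta_n:=\frac{CA}{1+n^2}.
\end{equation}
A homogeneous polynomial of degree $j$ involves only the frequencies $|n|\leq j$. Hence $g_n$ vanishes to order $|n|$ at $0$.

Fix $k$, and put $\tau=\max\{1,|n|/k\}$. By \eqref{eq:gn} (used with $b=0$ when $\tau=1$),
\begin{equation}\label{eq:tau}
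\tau^b|g_n^{(a)}|\leq\delta_nC^kk^aM_{a+b},\quad\text{if }a\leq k\text{ and }a+b\leq2k .
\end{equation}
Subtracting from $f$ its Taylor polynomial of degree $k-1$ does not change $\p^\al f$. It replaces $g_n$ by a function $\tilde g_n$ vanishing to order $k$ at $0$, with $\tilde g_n^{(k)}=g_n^{(k)}$ for all $n$, and $\tilde g_n=g_n$ for $|n|\geq k$.

The operators $\frac12(\p_1\mp i\p_2)$ take $g(r)e^{in\theta}$ to $\frac12(g'\pm ng/r)e^{i(n\mp1)\theta}$. So a product of $k$ of them, applied to $ge^{in\theta}$, is bounded by $\max_{j\leq k}(|n|+2k)^jr^{-j}|g^{(k-j)}|$. It follows that, for $r>0$,
\[
|\p^\al f|\leq6^k\sum_n\max_{0\leq j\leq k}X_{n,j},\quad\text{where }\ X_{n,j}:=(k\tau/r)^j\,|\tilde g_n^{(k-j)}(r)| .
\]
It suffices to prove that $X_{n,j}\leq\delta_nC^kk^kM^\s_k$. By Taylor's formula and $k^j/j!\leq e^k$,
\begin{equation}\label{eq:taylor}
X_{n,j}\leq e^k\tau^k\max_{[0,r]}|g_n^{(k)}| .
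\end{equation}
Write $\rho=\rho_k$. By Lemma \ref{lem:Phi}, $M^\s_k=M_{k+b}\,\rho^{b-k}$ for some $b\leq k$. There are three cases.

\smallskip\noindent
\emph{Case I: $\tau\leq1/\rho$.} Then $\tau^k\leq\rho^{b-k}\tau^b$, and we conclude by \eqref{eq:taylor} and \eqref{eq:tau}.

\smallskip\noindent
\emph{Case II: $\tau>1/\rho$ and $r\geq\rho/(8B_1)$.} Here $|n|>k$, so $\tilde g_n=g_n$. Since $\tau\rho>1$, \eqref{eq:tau} gives
\[
X_{n,j}\leq k^j(8B_1/\rho)^k\rho^b\,\tau^{j+b}|g_n^{(k-j)}(r)|\leq\delta_nC^kk^kM_{k+b}\,\rho^{b-k}.
\]

\smallskip\noindent
\emph{Case III: $\tau>1/\rho$ and $r<\rho/(8B_1)$.} Let $\gamma=m_{2k}\rho$, so that $M_{2k}\leq\gamma^kM^\s_k$. If $\gamma\leq20$, then \eqref{eq:taylor} and \eqref{eq:tau}, with both exponents equal to $k$, suffice. Suppose that $\gamma>20$. By \eqref{eq:gn}, $h=\tau^kg_n^{(k)}$ satisfies the hypotheses of Lemma \ref{lem:bang} with
\[
N=|n|-k,\qquad A_0=\delta_nk^{-k}B_1^{2k}(2k)!\,M_{2k},\qquad\mu_i=B_1(2k+i)\,m_{2k+i-1}.
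\]
In the integral defining $\rho$, the range $t\leq2k\gamma$ contributes at most $(\log\gamma)/m_{2k}$. The range $t\geq k/\rho=km_{2k}/\gamma$ contributes at most $(\log2\gamma)/m_{2k}$. Since $1+\log(2\gamma^2)\leq\gamma/2$, it follows that $2k\gamma<k/\rho$ and
\[
\int_{2k\gamma}^{k/\rho}\frac{dt}{t\,m(t)}\geq\frac\rho2 .
\]
Take $P=\lceil k\gamma\rceil$. Then $2k+P+1\leq2k\gamma<k/\rho<|n|$. So $P<N$, and
\[
\sum_{i=P+1}^N\frac1{\mu_i}\geq\frac1{B_1}\int_{2k+P+1}^{2k+N+1}\frac{dt}{t\,m(t)}\geq\frac\rho{2B_1}>4r .
\]
Lemma \ref{lem:bang} gives $|h|\leq2^{-k\gamma}A_0\leq\gamma^{-k}A_0\leq\delta_nC^kk^kM^\s_k$ on $[0,r]$. We conclude by \eqref{eq:taylor}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Off the centre, $\s$ is a local analytic isomorphism, so we can work near a point $(0,y_0)$. For orthonormal $e_1,e_2\in\IR^d$, $\eta\in\IR^{d'}$ with $|\eta|\leq1$, and $y$ near $y_0$, put
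\[
f(s_1,s_2)=F(s_1e_1+s_2e_2,\ y+s_2\eta).
\]
Then $f(r\cos\theta,r\sin\theta)=(F\circ\s)(r,\ e_1\cos\theta+e_2\sin\theta,\ y+r\eta\sin\theta)$. This is a composite of $F\circ\s$ with an analytic mapping depending analytically on parameters in a compact set. So Proposition \ref{prop:plane} applies, with $A,B,R$ independent of the parameters.

Given $x\neq0$ small, take $e_1=x/|x|$. We obtain $|\p_v^kF(x,y)|\leq C^kk!\,M^\s_k$ for every direction $v=(v',v'')$ with $|v'|\leq1$ and $|v''|\leq|v'_\perp|$, where $v'_\perp$ is the component of $v'$ orthogonal to $x$. These directions include a ball of radius $1/4$ inside the unit ball. By Remark \ref{rem:standard}(i), the coefficients $(k!/\al!)\,\p^\al F(x,y)$ of the polynomial $v\mapsto\p_v^kF(x,y)$ satisfy the same bound, with a larger $C$. The bound extends to $x=0$ by continuity. \qed

\section{Construction of the extremal function}\label{sec:construction}
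As in \cite{BBK}, and following a method that goes back to Borel, we sum building blocks made of rational functions. Our bricks vanish to high order at the origin, and we smooth them by averaging over dilations, which preserves the order of vanishing. The function will not depend on $y$, so we take $d'=0$.

\subsection{Brick function}
For $x\in\IR^d$ and $r\in\IR$, let
\[
W(x):=\frac{2(x_1+ix_2)}{1+|x|^2},\qquad w(r):=\frac{2r}{1+r^2}.
\]
Then $|W|\leq1$ and $W(r\omega)=w(r)(\omega_1+i\omega_2)$. With $\bar\p=\frac12(\p_1+i\p_2)$, we have $\bar\p W=-W^2/2$, so that
\begin{equation}\label{eq:dbar}
(-\bar\p)^jW^n=2^{-j}n(n+1)\cdots(n+j-1)\,W^{n+j}.
\end{equation}

\subsection{Building block and a priori estimates}
Fix $k\geq3$, and put
\[
\rho=\rho_k,\qquad t=\max\{m_k,1/\rho\}\leq m_{2k},\qquad n=n_k=\lceil kt\rceil,\qquad\lambda=\lambda_k=1/\varphi(t).
\]
By Lemma \ref{lem:Phi} and the definition of $\varphi$,
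\begin{equation}\label{eq:lambda}
\lambda\,(t/\rho)^k=M^\s_k,\qquad\lambda t^j\leq M_j\quad(j\in\IN).
\end{equation}
Let $\mu_j=kt$ for $1\leq j\leq2k$, and $\mu_j=jm_{j-1}$ for $j>2k$. Put $A_j=\mu_1\cdots\mu_j$. Since $n+2\leq2km_{2k}$,
\[
\sum_{j=1}^{n+2}\frac1{\mu_j}\leq\frac2t+\int_{2k}^{2km_{2k}}\frac{ds}{s\,m(s)}\leq3\rho .
\]
Let $\phi$ be the convolution of the functions $\mu_j\mathbf 1_{[0,1/\mu_j]}$, $j\leq n+2$, translated by $\rho$ (cf. \cite[Thm.\,1.3.5]{Horm}). Then $\phi$ is a probability density of class $C^n$ supported in $[\rho,4\rho]$, and $\|\phi^{(j)}\|_{L^1}\leq2^jA_j$ for $j\leq n$. Our \emph{building block} is the real-analytic function
\[
U_k(x):=\rho\int W(x/s)^n\,\phi(s)\,\frac{ds}s .
\]
It satisfies $U_k(r\omega)=g(r)(\omega_1+i\omega_2)^n$, where $g(r)=\rho\int w(r/s)^n\phi(s)\,ds/s$.

\begin{lemma}[Estimate after blowing up]\label{lem:up}
In a fixed finite analytic atlas of $S^{d-1}$, the derivatives of order $l$ of $\lambda U_k\circ\s$ are bounded by $e^kC^{l+1}l!\,M_l$, where $C$ is independent of $k$.
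\end{lemma}
\begin{proof}
We first show that $|g^{(j)}|\leq6^jA_j$ for all $j$. By parity, we can take $r>0$. For $j\leq n$, substitute $s=ru$, differentiate $j$ times, and substitute back:
\[
g^{(j)}(r)=\rho\int w_j(r/s)\,\phi^{(j)}(s)\,\frac{ds}s,\quad\text{where }\ w_j(u):=u^{-j}w(u)^n .
\]
Since $|w_j|\leq2^j$, we get $|g^{(j)}|\leq4^jA_j$. For $j>n$, we differentiate the formula for $g^{(n)}$. The function $w_n(u)=2^n(1+u^2)^{-n}$ is bounded by $3^n$ on the strip $|\operatorname{Im}u|\leq1/2$. Moreover, $\mu_i\geq i/(2\rho)$ for all $i$. So Cauchy's estimate gives
\[
|g^{(j)}|\leq3^n(j-n)!\,(2/\rho)^{j-n}\,2^nA_n\leq6^n4^{j-n}A_j\leq6^jA_j .
\]

Next, for all $j,b\in\IN$,
\begin{equation}\label{eq:mixed}
\lambda\,(kt)^bA_j\leq e^k(j+b)!\,M_{j+b}.
\end{equation}
For $j\leq2k$, this follows from \eqref{eq:lambda} and $k^{j+b}\leq e^k(j+b)!$. For larger $j$, it follows by induction, since $\mu_j\leq(j+b)m_{j+b-1}$.

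Finally, in each chart, $|\omega_1+i\omega_2|\leq1+C\eta$ at complex distance $\eta\leq\eta_0$ from the real points. Cauchy's estimate with $\eta=\eta_0b/(n+b)$ bounds the derivatives of order $b\geq1$ of $(\omega_1+i\omega_2)^n$ by $C^b(n+b)^b$, hence by $C^b((kt)^b+b!)$ with a larger $C$. The lemma follows from \eqref{eq:mixed}, used once as stated and once with $b=0$.
\end{proof}

\begin{lemma}[Lower estimate]\label{lem:low}
Let $e_1=(1,0,\dots,0)$. Then $(-\bar\p)^jU_k(re_1)\geq0$ for all $j\in\IN$ and $r>0$. There exists $r_k\in[\rho,8\rho]$ such that $\lambda\,(-\bar\p)^kU_k(r_ke_1)\geq c^kk!\,M^\s_k$.
\end{lemma}
\begin{proof}
Positivity follows from \eqref{eq:dbar}. With $N=n+k$, the same formula gives
\[
(-\bar\p)^kU_k(re_1)\geq\frac14\Big(\frac n{8\rho}\Big)^k\int w(r/s)^N\phi(s)\,ds .
\]
For $1\leq u\leq1+1/N$, we have $w(u)^N\geq u^{-N}\geq1/e$. So the mean value of the last integral over $r\in[\rho,8\rho]$ is at least $1/(7eN)$. By \eqref{eq:standing}, $N\leq3km_{2k}\leq C^k$. We conclude using $n\geq kt$ and \eqref{eq:lambda}.
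\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}
Let
\[
F:=\operatorname{Re}\sum_{k\geq3}(2e)^{-k}\lambda_kU_k .
\]
The derivatives of order $j$ of $W^n$ are bounded by $C_jn^j$. So those of $\lambda_kU_k$ are bounded by $C_j\lambda(n/\rho)^j\leq C_j(2k)^jM_{2j}$, by \eqref{eq:lambda}. Hence the series converges in $C^\infty(\IR^d)$. By Lemma \ref{lem:up}, $F\circ\s\in C_M$.

On the circle $x=r_k(\cos\theta,\sin\theta,0,\dots,0)$, the function $\bar\p^kU_l$ is a constant multiple of $e^{i(k+n_l)\theta}$, and $\bar\p^k\overline{U_l}$ is a constant multiple of $e^{i(k-n_l)\theta}$. So the Fourier coefficient of index $k+n_k$ of $(-\bar\p)^kF$ on this circle is
\[
\frac12\sum_{l:\ n_l=n_k}(2e)^{-l}\lambda_l\,(-\bar\p)^kU_l(r_ke_1).
\]
By Lemma \ref{lem:low}, all terms are nonnegative, and the term $l=k$ is at least $c^kk!\,M^\s_k$. Hence, at some point $x_k$ with $|x_k|=r_k\leq8\rho_k$,
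\[
\max_{|\al|=k}|\p^\al F(x_k)|\geq|\bar\p^kF(x_k)|\geq c^kk!\,M^\s_k .
\]
This proves (2). If a class $C_N$ contains $F$, then $M^\s_k\leq C^{k+1}N_k$, so $C_{M^\s}\subseteq C_N$. Together with Lemma \ref{lem:convex} and (1), this completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:tower}}\label{sec:tower}
\subsection{Geometry of $\pi$}\label{ssec:geom}
By induction on $q$, each point of $\Sigma=\pi^{-1}(0)$ is the centre of a coordinate cube in which $\pi$ is polynomial, $|\pi(z)|^2$ is a unit times a monomial $z^{2a}$, and $\det d\pi$ is a unit times a monomial in the variables $z_i$ with $a_i>0$. We fix finitely many such cubes, with smaller concentric cubes covering $\Sigma$. Points $z$ are taken in the smaller cubes. If $r=|\pi(z)|$, then
\begin{equation}\label{eq:zi}
cr\leq\min_{a_i>0}|z_i|\leq Cr^{1/a^*},
\end{equation}
where $a^*$ is the largest $|a|$ that occurs.

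The mapping $\pi$ is the blowing-up of an ideal generated by real polynomials $f_1,\dots,f_s$ whose only common zero is $0$ \cite[Ch.\,II, Thm.\,7.17 and Ex.\,7.11]{Hart}. Put $D=(\sum f_i^2)^2$. In each cube, $D\circ\pi$ is a unit times a monomial in the $z_i$ with $a_i>0$. The rational functions $x_i$ and $f_if_j/\sum f_l^2$ lift to the components of an analytic embedding $\xi=(\xi_j)$ of $X$ in a Euclidean space.

For the metric induced by $\xi$, the left side of \eqref{eq:ell} is a semialgebraic function of $r$, so $\ell$ exists and is rational. The inverse of a single blowing-up has differential of size comparable to the reciprocal of the distance to its centre. That distance is at least $c|x|$ at a point lying over $x$. Hence $1\leq\ell\leq q$.

\begin{lemma}[Local inverse]\label{lem:inverse}
Let $z$ be real, with $r=|\pi(z)|>0$ small. Then $\pi$ has a holomorphic inverse $\psi$ on the complex ball of radius $cr^p$ about $\pi(z)$, with $\psi(\pi(z))=z$ and $|\psi-z|\leq r$. Consequently, if $H$ is $C^\infty$ and $|\al|=k\geq1$, then
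\begin{equation}\label{eq:chain}
|\p^\al H(\pi(z))|\leq C^kk!\,r^{-pk}\max_{|\beta|\leq k}\frac{|\p^\beta(H\circ\pi)(z)|}{|\beta|!}\,r^{|\beta|}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:zi}, the monomials above change by bounded factors on a complex ball of radius $cr$ about $z$. By \eqref{eq:ell}, the entries of the adjugate of $d\pi$ are at most $Cr^{-\ell}|\det d\pi(z)|$ at the real points of this ball. They are polynomials of bounded degree, so the same bound holds on the complex ball, with a larger $C$. Thus $\|(d\pi)^{-1}\|\leq Cr^{-\ell}$ there. Segments from $\pi(z)$ of length at most a small multiple of $r^{1+\ell}$ therefore lift to the ball, and this defines $\psi$. For \eqref{eq:chain}, apply Cauchy's estimate to the composite of $\psi$ with the Taylor polynomial of degree $k$ of $H\circ\pi$ at $z$.
\end{proof}

\subsection{The lower estimate}
Choose an integer $b\geq1$ such that $D(x)\geq|x|^{b-1}$ near $0$. For large $k$, put
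\[
\ep=1/m_k,\qquad r=2\sqrt d\,(b+4)\,\ep\log(1/\ep).
\]
Choose $x^0$ with $|x^0|=r$, and a unit vector $v=v_k$, such that $|d(\pi^{-1})(x^0)v|\geq cr^{-\ell}$. Let $\xi^0=\xi(\pi^{-1}(x^0))$, and define
\[
Q=1+\ep^{-2}\sum_j(\xi_j-\xi^0_j)^2,\qquad E=\ep^b\sum_{i=1}^d\cosh\frac{x_i-x_i^0}\ep,\qquad u=\frac D{DQ+E}.
\]
Since $DQ$ is a nonnegative polynomial in $x$, the function $u$ is real-analytic on $\IR^d$, and $0\leq u\leq1$.

We claim that $|u\circ\pi|\leq4$ on the complex ball of radius $c\ep$ about any real point $z$ in a fixed neighbourhood of $\Sigma$, if $c$ is small. On such a ball, $Q$ and $E\circ\pi$ differ from their values at $z$ by factors $1+O(c)$. If $|\pi(z)|\geq r/2$, the same is true of $D\circ\pi$, by \eqref{eq:zi}, and the claim follows. If $|\pi(z)|\leq r/2$, then $E(\pi(z))\geq\ep^{-3}$, by the choice of $r$. Since $DQ=O(\ep^{-2})$ on the ball, the claim follows again.

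Put $\lambda=1/\varphi(m_k)=M_k\ep^k$ and $F_k=e^{-40k}\lambda\cos(10ku)$. We have $\lambda\ep^{-j}\leq M_j$ for all $j$. So the claim and Cauchy's estimate give
\[
|\p^\beta(F_k\circ\pi)|\leq C^{|\beta|}|\beta|!\,M_{|\beta|},
\]
uniformly in $k$. Moreover, $E\geq\ep^b$, and the derivatives of order $j$ of $E$ are at most $\ep^{-j}E$. So each derivative of $u$ is bounded near $0$ by a fixed power of $1/\ep$. Hence $(F_k)$ is bounded in $C^\infty$ on a fixed neighbourhood of $0$.

For large $k$, we have $u(x^0)\geq1/(1+d\ep)\geq4/5$. Let $s=K\ep r^\ell$, where $K$ is a large constant; then $s=o(r^p)$. By Lemma \ref{lem:inverse}, the second derivatives of $\psi$ are $O(r^{1-2p})$, so
\[
|\psi(x^0+sv)-\psi(x^0)|\geq cK\ep-CK^2\ep^2/r .
\]
Since $\ep/r\to0$, we can fix $K$ so that $Q\geq5$, and hence $u\leq1/5$, at $x^0+sv$. On the segment from $x^0$ to $x^0+sv$, the function $\cos(10ku)$ therefore has at least $k$ zeros and attains modulus $1$. By the remainder formula for Lagrange interpolation, there is a point $x_k$ of the segment where
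\[
|\p_v^kF_k(x_k)|\geq e^{-40k}\lambda\,k!\,s^{-k}\geq c^kk!\,M_k(m_k/\log m_k)^{\ell k}.
\]

Let $F=\sum2^{-k}\theta_kF_k$, summed over large $k$, where the $\theta_k$ are independent and uniformly distributed in $[0,1]$. Then $F$ is $C^\infty$ near $0$, and $F\circ\pi\in C_M$. Conditioning on the other coefficients, we see that the inequality $|\p_{v_k}^kF(x_k)|\leq4^{-k}|\p_{v_k}^kF_k(x_k)|$ has probability at most $2^{1-k}$. By the Borel--Cantelli lemma, almost every $F$ satisfies the estimate in (1). The last assertion of (1) follows from $M_k\leq m_k^k$. \qed

\subsection{The upper estimate}
Condition \eqref{eq:slow} implies $m_{2k}=O(m_k)$. By Remark \ref{rem:standard}(ii), it suffices to show that $|\p^\al F|\leq C^kk!\,m_k^{pk}$ on a fixed neighbourhood of $0$, for $|\al|=k$ large. Fix $\kappa\in(1-1/a^*,1)$, and put
\[
n=\lfloor k\exp(m_k^\kappa)\rfloor,\qquad\bar m=m_n\asymp m_k .
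\]
Note that $M_j\leq\bar m^j$ for $j\leq n$.

Let $T_j$ be the homogeneous part of degree $j$ of the Taylor series of $F$ at $0$. An open subset of the first exceptional divisor is untouched by the later blowings-up. So $|T_j(\omega)|\leq C^{j+1}M_j$ for $\omega$ in an open subset of $S^{d-1}$. By homogeneity and Remark \ref{rem:standard}(i), $|T_j(x)|\leq AB^jM_j|x|^j$ on $\IC^d$. Hence $T=\sum_{j<n}T_j$ is bounded by $2A$ on the complex ball $|x|\leq1/(2B\bar m)$. Put $H=F-T$. Cauchy's estimate for $T\circ\pi$ gives
\begin{equation}\label{eq:H}
|\p^\beta(H\circ\pi)|\leq A'(B'\bar m)^{|\beta|}|\beta|!\quad\text{on }\ \Omega:=\{|\pi|\leq1/(4B\bar m)\},\quad|\beta|\leq n .
\end{equation}
Moreover, $H\circ\pi$ vanishes to order $n$ on $\Sigma$.

Let $r=|\pi(z)|>0$, and let $\delta$ be a small constant. If $r\geq\delta/\bar m$, then \eqref{eq:chain}, applied to $F$, gives
\[
|\p^\al F(\pi(z))|\leq C^kk!\,r^{-pk}\max\{1,\bar mr\}^k\leq C^kk!\,(\bar m/\delta)^{pk}.
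\]

Suppose that $r<\delta/\bar m$. Then $|\p^\al T(\pi(z))|\leq C^kk!\,\bar m^k$, and it remains to estimate $H$. By \eqref{eq:zi}, there is an $i$ with $a_i>0$ and $|z_i|\leq Cr^{1/a^*}$. The segment parallel to the $z_i$-axis from $z$ to $\{z_i=0\}\subset\Sigma$ lies in $\{|\pi|\leq Cr\}$. So it lies in $\Omega$ if $\delta$ is small. Let $\nu=\lceil p\rceil a^*k$, let $|\beta|\leq k$, and put $J=\nu+|\beta|=O(k)$. By \eqref{eq:H}, Lemma \ref{lem:bang} applies to $h=\p_i^\nu\p^\beta(H\circ\pi)$ on this segment, with
\[
N=n-J,\quad A_0=A'(B'\bar m)^JJ!,\quad\mu_j=B'\bar m\,(J+j),\quad P=\lceil k\exp(m_k^\kappa/2)\rceil .
\]
Indeed, $\sum_{j=P+1}^N1/\mu_j\geq c\,\bar m^{\kappa-1}$, while the length of the segment is $O(\bar m^{-1/a^*})=o(\bar m^{\kappa-1})$. Since $P/(k\log\bar m)\to\infty$, we get $|h|\leq2^{-P}A_0\leq J!$ for large $k$. By Taylor's formula,
\[
|\p^\beta(H\circ\pi)(z)|\leq\frac{J!}{\nu!}\,|z_i|^\nu\leq C^k|\beta|!\,r^{pk}.
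\]
Now \eqref{eq:chain} gives $|\p^\al H(\pi(z))|\leq C^kk!$. This proves (2). \qed

\begin{remark}[The Gevrey case]\label{rem:gevrey}
Blow up three times in $\IR^2$, each time at the point over $0$ on the strict transform of the $x_1$-axis. Then $p\leq4$, and $\pi(z)=(z_1z_2,\,z_1^2z_2^3)$ in one of the charts. Let $M_k=k!$. Put
\[
\chi_k(s)=\exp\Big(-\frac1{s-1/k}-\frac1{2/k-s}\Big)\quad\text{for }1/k<s<2/k,
\]
and $\chi_k=0$ elsewhere. These functions satisfy $C_M$ bounds uniformly in $k$. Define $F_k$ by $F_k\circ\pi=\chi_k(z_1)\chi_k(z_2)$. It has maximum $e^{-8k}$ and is supported in $0<x_2\leq32k^{-5}$. So $\max|\p_2^kF_k|\geq c^kk!\,M_k^5$, by Taylor's formula. Each derivative of $F_k$ is bounded by a fixed power of $k$, and the supports are disjoint when $k$ runs over the powers of $4$. The sum $F=\sum2^{-k}F_k$ over these $k$ is thus $C^\infty$, with $F\circ\pi\in C_M$ and $F\notin C_{M^4}$. So Theorem \ref{thm:tower}(2) fails for this class.
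\end{remark}

\end{document}
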